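\documentclass[11pt, reqno]{amsart}
\title{A short proof of the optimal matching theorem for randomly perturbed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\cQ{\mathcal{Q}}
\def\cD{\mathcal{D}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\begin{document}

\begin{abstract}
Move each site of $\Z^d$ by an independent copy of a random vector. Elboim, Spinka and Yakir proved, under two mild conditions on this vector, that the resulting point process has an invariant perfect matching to the lattice whose distance tail is at most a power of the hole probability. We give a short proof, in which the matching is written down explicitly by counting the segments that enter and leave each cube of a dyadic partition. The proof does not need Hall's theorem, compactness, mass transport, or any smoothing of the partition.
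\end{abstract}

\maketitle

\section{Introduction}

Let $\{\xi_v\}_{v\in\Z^2}$ be independent standard Gaussian vectors in the plane, and draw a segment from each site $v$ to the point $v+\xi_v$. These segments pair the sites with the perturbed points, and the one leaving the origin is longer than $r$ with probability $e^{-r^2/2}$. Elboim, Spinka and Yakir~\cite{ESY} showed that a much better pairing exists:

\medskip
\begin{center}
The sites and the points can be paired in a translation invariant way so that the partner of the origin is at distance at least $r$ with probability at most $\exp(-cr^4)$, for all large $r$.
\end{center}
\medskip

\noindent
Here is an informal reason to expect this. A long segment can be traded for a chain of short ones: its starting site takes a point a little way along it, the site which lost that point takes one further along, and so on. At scale $r$, this should fail only where order $r^2$ long segments compete for the same sites, and each of them costs a factor $e^{-cr^2}$. In this note we turn this picture into a direct proof of the main theorem of~\cite{ESY}, in its full generality.

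\subsection{Perturbed lattices and their matchings}

Fix $d\ge1$, and let $\{\xi_v\}_{v\in\Z^d}$ be independent copies of a random vector $\xi\in\R^d$. The \textbf{perturbed lattice} is the multiset
\[
\Pi=\{\Pi_v : v\in\Z^d\}, \qquad \Pi_v:=v+\xi_v .
\]
We call the elements of $\Z^d$ \textbf{sites} and the elements of $\Pi$ \textbf{points}. Points with different indices are regarded as different, even when their locations agree. A \textbf{perfect matching} is a bijection $M\colon\Z^d\to\Pi$. A random perfect matching is \textbf{invariant} if translations by $\Z^d$ preserve the joint law of $(\Pi,M)$.

Write $\|\cdot\|$ for the Euclidean norm and $B_r=\{x:\|x\|\le r\}$. The tail of the perturbation and the \textbf{hole probability} are
\[
p(r):=\P(\|\xi\|\ge r) \qquad\text{and}\qquad h(r):=\P(\Pi\cap B_r=\emptyset).
\]
A hole forces the origin to be matched outside $B_r$, so every matching has $\P(\|M(0)\|\ge r)\ge h(r)$.

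\subsection{Main result}

We work under the two assumptions of~\cite{ESY}. The first is that, for some $C>0$,
\begin{equation}\label{eq:int}
\int_r^\infty p(t)\,{\rm d}t\le Crp(r) \qquad\text{for all } r\ge1. \tag{Int}
\end{equation}
The second is that
\begin{equation}\label{eq:reg}
\sup_{r\ge1}\frac{\log p(kr)}{\log p(r)}<\infty \qquad\text{for all } k\ge1. \tag{Reg}
\end{equation}
Examples include Gaussian perturbations, and those with $p(r)$ of order $r^{-\alpha}$ for some $\alpha>1$.

\begin{thm}[{\cite[Theorem~1.1]{ESY}}]\label{thm:main}
Assume \eqref{eq:int} and \eqref{eq:reg}. Then there are an invariant perfect matching $M\colon\Z^d\to\Pi$ and a constant $c>0$ such that
\[
\P(\|M(0)\|\ge r)\le h(r)^c \qquad\text{for all sufficiently large } r.
\]
\end{thm}

The proof, given in Section~\ref{sec:proof}, is self-contained. It produces $M$ as an explicit function of the perturbations and of an independent random dyadic grid.

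\subsection{Related works}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. From~\cite{ESY} we take the idea of dividing space into dyadic cubes, each crossed by no more segments $[v,\Pi_v]$ than it has sites. Lemmas~\ref{lem:hole} and~\ref{lem:bad} below are versions of estimates from that paper, and we prove them in full.

The difference lies in how the matching is obtained. In~\cite{ESY}, the sizes of the cubes are chosen in three stages, including a Lipschitz smoothing which makes neighboring cubes comparable. An induction over scales then recovers the crossing condition, and the tail estimate is carried through each stage. Hall's theorem and compactness give an injection of $\Z^d$ into $\Pi$. A weak limit of averages makes it invariant, and the mass transport principle shows that the limit is onto.

None of these steps is needed here. One counting identity, \eqref{eq:balance}, gives a bijection directly, by a rule which commutes with translations. The partition is defined by a single stopping rule. Neighboring cubes may have very different sizes, which does no harm because we only need to control the larger of the two.

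The tools we use have precedents in other settings. Marks and Unger~\cite{MU}, in the last step of their Borel solution of the circle squaring problem, turn a bounded integer flow into a bijection. They move points between adjacent boxes of nearly equal size, and match the remaining points inside each box. Proposition~\ref{prop:count} applies the same bookkeeping to the flow along the segments, with boxes of varying size. The stopping rule is of the kind used by Calder\'on and Zygmund~\cite{CZ}. Randomly shifted dyadic grids were used to build invariant matchings of Poisson processes by Holroyd, Pemantle, Peres and Schramm~\cite{HPPS}.

In work subsequent to~\cite{ESY}, Spinka and Yakir~\cite{SY} construct optimal factor matchings on non-amenable graphs, using expansion properties which $\Z^d$ lacks. Flimmel~\cite{Flimmel} bounds hole probabilities for dependent perturbations.

\section{An explicit matching for the perturbed lattice}\label{sec:proof}

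The first two steps are deterministic. Section~\ref{sec:count} builds a perfect matching from a suitable partition into cubes, and Section~\ref{sec:partition} chooses the partition. In both, $(\Pi_v)_{v\in\Z^d}$ is any locally finite family of points in $\R^d$. Section~\ref{sec:estimates} contains the probability bounds, and Section~\ref{sec:conclusion} deduces Theorem~\ref{thm:main}.

\subsection{Matching by counting}\label{sec:count}

A \textbf{cube} of side $s\in\{1,2,\dots\}$ is a set $Q=z+[0,s)^d$ with $z\in\Z^d$. It contains $|Q|:=s^d$ sites. Two cubes \textbf{touch} if their closures intersect; in particular, every cube touches itself. As in~\cite{ESY}, a site $v$ \textbf{crosses} $Q$ if the segment $[v,\Pi_v]$ meets $Q$ and $\Pi_v\notin Q$. We call $Q$ \textbf{bad} if more than $|Q|$ sites cross it.

\begin{prop}\label{prop:count}
Let $\cD$ be a partition of $\R^d$ into cubes, none of which is bad. Then there is a perfect matching $M\colon\Z^d\to\Pi$ such that, for every $v$, the cubes of $\cD$ containing $v$ and $M(v)$ touch. It is determined from $(\Pi_v)$ and $\cD$ by an explicit rule which commutes with translations by $\Z^d$.
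\end{prop}

\begin{proof}
The segment from $v$ to $\Pi_v$ passes through a finite sequence of cubes $D_0,\dots,D_n\in\cD$. These are distinct by convexity, and consecutive ones touch. We call the triple $(v,D_{i-1},D_i)$ a \textbf{step} out of $D_{i-1}$ and into $D_i$. Let $\Out(D)$ and $\In(D)$ be the total numbers of steps out of and into $D$. Then $\Out(D)$ is the number of sites crossing $D$, so $\Out(D)\le|D|$.

A segment which meets $D$ either starts in $D$ or steps into it, and not both. Likewise, it either ends in $D$ or steps out of it, and not both. Counting these segments in the two ways gives $|D|+\In(D)=|\Pi\cap D|+\Out(D)<\infty$. Hence
\begin{equation}\label{eq:balance}
|\Pi\cap D|-\In(D)=|D|-\Out(D)\ge0 .
\end{equation}
We can therefore give each step out of $D$ its own site in $D$, and each step into $D$ its own point in $D$. Do this for all $D\in\cD$. Every step now holds one site and one point, lying in touching cubes, and we match these two. By~\eqref{eq:balance}, each cube is left with equally many sites and points, and we match them to each other. The result is a bijection.

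To fix the choices, order the sites lexicographically, and order points and steps by their index~$v$. Give the $i$th site of $D$ to the $i$th step out of $D$, give the $i$th point of $D$ to the $i$th step into $D$, and match the remaining sites and points of $D$ in increasing order. Translations preserve the lexicographic order, so they commute with this rule.
\end{proof}

\subsection{Choosing the partition}\label{sec:partition}

Given $\omega_0,\omega_1,\ldots\in\{0,1\}^d$, define
\[
\cQ_k:=\Big\{\sum_{j<k}2^j\omega_j+2^kz+[0,2^k)^d \,:\, z\in\Z^d\Big\},\qquad k\ge0 .
\]
We call $(\cQ_k)_{k\ge0}$ the \textbf{grid}, and its cubes \textbf{dyadic}. Each cube of $\cQ_{k+1}$ is the union of $2^d$ cubes of $\cQ_k$, its \textbf{children}, so any two dyadic cubes are nested or disjoint.

Call a dyadic cube \textbf{marked} if it has side $1$ or has a bad child, and let
\[
\cD:=\{\text{marked cubes which are contained in no larger marked cube}\}.
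\]
Say that a cube of side $s$ is \textbf{near the origin} if its closure meets $[-s,s]^d$. Let $R$ be the supremum of the sides of the marked cubes near the origin.

\begin{lemma}\label{lem:partition}
If $R<\infty$, then $\cD$ is a partition of $\R^d$ with no bad cube, and the matching of Proposition~\ref{prop:count} satisfies $\|M(0)\|\le2\sqrt d\,R$.
\end{lemma}

\begin{proof}
Every $x\in\R^d$ lies in a marked cube of side $1$. A cube which contains $x$ and has side at least $\|x\|$ is near the origin, so the marked cubes containing $x$ have side at most $\max\{R,\|x\|\}$. The largest of them is the unique member of $\cD$ containing $x$. No member of $\cD$ is bad, since its parent is not marked.

Let $D,D'\in\cD$ contain $0$ and $M(0)$, respectively, and let $s$ be the larger of their sides. Since they touch, both closures meet $[-s,s]^d$, and $M(0)\in[-2s,2s]^d$. Thus the larger cube is marked and near the origin, so $s\le R$.
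\end{proof}

\subsection{Probability bounds}\label{sec:estimates}

From now on $\Pi$ is the perturbed lattice, and \eqref{eq:int} is assumed. The vectors $\omega_j$ are uniform on $\{0,1\}^d$, independent of each other and of the perturbations. Constants $C_1,C_2$ depend only on $d$ and the law of $\xi$. For $r\ge1$,
\begin{equation}\label{eq:intensity}
\E|\Pi\cap B_r|=\sum_{v\in\Z^d}\P(v+\xi\in B_r)=\E\big|\Z^d\cap(B_r-\xi)\big|\le(3r)^d ,
\end{equation}
so $\Pi$ is almost surely locally finite. For the hole probability we only need a lower bound.

\begin{lemma}\label{lem:hole}
For all large $r$, we have $h(r)\ge p(3r)^{2(5r)^d}$.
\end{lemma}

\begin{proof}
Take $r\ge1$ with $p(r)\le\frac14$. We have $h(r)=\prod_v(1-q_v)$, where $q_v:=\P(v+\xi\in B_r)$. There are at most $(5r)^d$ sites with $\|v\|<2r$, and each has $1-q_v\ge p(3r)$. Every other site has $q_v\le p(r)\le\frac14$, and hence $1-q_v\ge4^{-q_v}\ge p(3r)^{q_v}$. Now multiply these bounds and use~\eqref{eq:intensity}.
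\end{proof}

Fix a negative power of two $\eps=\eps(d)\le\frac14$ such that $(1+2\eps)^d-(1-2\eps)^d\le\frac12$.

\begin{lemma}\label{lem:bad}
If $s$ is a large enough power of two, then every fixed cube $Q$ of side $s$ satisfies
\[
\P(Q\text{ is bad})\le p(\eps s)^{s^d/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $Q=[0,s)^d$, and that $t:=\eps s$ and $m:=s^d/2$ are positive integers. A site $v$ which crosses $Q$ and has $\|\xi_v\|<t$ lies in $[-t,s+t)^d\setminus[t,s-t)^d$. By the choice of $\eps$, this set contains at most $m$ sites. So if $Q$ is bad, then at least $m$ of the independent events
\[
A_v:=\big\{\|\xi_v\|\ge t \text{ and } [v,\Pi_v]\text{ meets }Q\big\},\qquad v\in\Z^d,
\]
occur.

For $x\in\R^d$, cut $[0,x]$ into at most $1+\|x\|/s$ pieces of length at most $s$. For each piece $J$, the sites $v$ such that $v+J$ meets $Q$ lie in a translate of $[0,2s)^d$, so there are at most $(2s)^d$ of them. Taking $x=\xi$, we obtain
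\[
\mu:=\sum_{v}\P(A_v)\le(2s)^d\,\E\Big[\Big(1+\frac{\|\xi\|}{s}\Big)\1_{\|\xi\|\ge t}\Big]
=(2s)^d\Big((1+\eps)p(t)+\frac1s\int_t^\infty p(u)\,{\rm d}u\Big)\le C_1s^dp(t),
\]
where the last inequality is~\eqref{eq:int}. A union bound over sets $S$ of $m$ sites now gives
\[
\P(Q\text{ is bad})\le\sum_{|S|=m}\,\prod_{v\in S}\P(A_v)\le\frac{\mu^m}{m!}\le\Big(\frac{e\mu}{m}\Big)^m\le\big(C_2\,p(t)\big)^{m}.
\]
For large $s$ we have $C_2\,p(t)\le p(t)^{1/2}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

Let $\rho$ be large. If $R\ge2\rho$, then for some power of two $s\ge\rho$, a dyadic cube of side $2s$ near the origin has a bad child. For each $s$ there are at most $4^d$ dyadic cubes of side $2s$ near the origin, with at most $8^d$ children in total. Conditioning on the grid and applying Lemma~\ref{lem:bad}, we get
\begin{equation}\label{eq:tail}
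\P(R\ge2\rho)\le8^d\sum_{k\,:\,2^k\ge\rho}p(\eps\rho)^{2^{kd}/4}\le2\cdot8^d\,p(\eps\rho)^{\rho^d/4}\le p(\eps\rho)^{\rho^d/5}.
\end{equation}
Here we used that $p$ is non-increasing, and compared the sum with a geometric series of ratio $p(\eps\rho)^{1/4}\le\frac12$. In particular $R<\infty$ almost surely, so Lemma~\ref{lem:partition} and Proposition~\ref{prop:count} give a perfect matching $M$.

The law of the grid is invariant under translations by $\Z^d$. Indeed, for every $k$, the partition $\cQ_k$ is uniform among its $2^{kd}$ translates and determines $\cQ_0,\dots,\cQ_{k-1}$. The perturbations are i.i.d.\ and independent of the grid, and the rules defining $\cD$ and $M$ commute with translations. Hence $M$ is invariant.

Finally, Lemma~\ref{lem:partition} and~\eqref{eq:tail} with $\rho=r/(4\sqrt d)$ give a constant $a=a(d)\in(0,1)$ such that $\P(\|M(0)\|\ge r)\le p(ar)^{ar^d}$ for all large $r$. By~\eqref{eq:reg} with $k=3/a$, there is $K>0$ such that $p(3r)\ge p(ar)^K$ for all large $r$. (If $\xi$ is bounded, both sides vanish.) By Lemma~\ref{lem:hole},
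\[
\P(\|M(0)\|\ge r)\le p(ar)^{ar^d}\le p(3r)^{ar^d/K}\le h(r)^c,\qquad\text{where } c:=\frac{a}{2\cdot5^dK},
\]
for all large $r$. This proves the theorem. \qed

\section{Open problems}

Two questions raised in~\cite[Section~4]{ESY} mark the limits of this construction.

\subsection{Factor matchings}
Can the matching in Theorem~\ref{thm:main} be a deterministic equivariant function of $\Pi$? The matching above uses two further inputs: the grid, and the labels which record the site each point came from. We do not know how to dispense with them.

\subsection{Perturbations with infinite mean}
It is conjectured in~\cite{ESY} that, for $d\ge2$, the conclusion of Theorem~\ref{thm:main} also holds when $p(r)$ is of order $r^{-\alpha}$ with $0<\alpha\le1$. In this case the expected number of segments meeting a given cube is infinite, so by the Borel--Cantelli lemma every cube is almost surely bad. However, the equality in~\eqref{eq:balance} is preserved when a step from $D$ to $D'$ is cancelled against a step from $D'$ to $D$. Can the segments be replaced by paths with enough cancellation to prove the conjecture?

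\end{document}
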